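# Optimal strong rates for the tail-respecting splitting scheme for Lévy-driven SDEs with superlinear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aryasova, Kulyk and Pavlyukevich introduced a splitting scheme for SDEs with a κ‑dissipative drift and Lévy noise with p moments. They proved that it converges in $L^q$ for $q<p+\kappa-1$. We determine the optimal rate under their hypotheses. If the drift grows at most like $|x|^{\chi+1}$, the q-th moment of the error is $O(h^\gamma)$, where
$$\gamma=\min\Big\{\frac q2,\ \frac p2,\ 1,\ \frac{\chi+1}{\kappa\chi}\,(p+\kappa-1-q)\Big\}.$$
The result extends to drifts with no growth bound ($\chi=\infty$), and the scheme also converges at the critical order $q=p+\kappa-1$. None of the four terms can be improved by any method based on the increments of the noise on the grid. We also find the optimal rate for the supremum of the error.

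## 1. Introduction

### 1.1 Setting

Consider the equation in $\mathbb R^d$
$$dX_t=A(X_t)\,dt+a(X_t)\,dt+b(X_t)\,dB_t+c(X_{t-})\,dZ_t,\qquad X_0=x. \tag{1.1}$$
Here $B$ is a Brownian motion and
$$Z_t=\int_0^t\!\int_{|z|\le1}z\,\tilde N(dz,ds)+\int_0^t\!\int_{|z|>1}z\,N(dz,ds)$$
is an independent Lévy process with Lévy measure $\nu$. Write $\langle x\rangle=1+|x|$. We use the following hypotheses, with $p>0$, $\kappa>1$ and $\chi\in[0,\infty]$.

* **(N)** The coefficients $a,b,c$ are bounded and Lipschitz, and $\int_{|z|>1}|z|^p\nu(dz)<\infty$.
* **(R)** $A\in C^2$, and there are $\varepsilon_0,L>0$ such that for all $x,v$
$$\varepsilon_0|v|\sum_k|D^2A^k(x)|\,|v^k|+v\cdot DA(x)v\le L|v|^2 .$$
* **(D)** $x\cdot A(x)\le -C_1|x|^{\kappa+1}+C_2$ for some $C_1,C_2>0$.
* **(G)** $|A(x)|\le C\langle x\rangle^{\chi+1}$. For $\chi=\infty$ this condition is void.

Condition (R) implies the one-sided Lipschitz bound $(x-y)\cdot(A(x)-A(y))\le L|x-y|^2$. So under (N) and (R), equation (1.1) has a unique global solution, and $\dot y=A(y)$ has a global forward flow $\Phi_t$. Conditions (D) and (G) together force $\chi\ge\kappa-1$.

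Fix $T>0$ and let $h=T/n$. Put $\eta(t)=kh$ for $t\in(kh,(k+1)h]$, $\eta(0)=0$, and $\delta(t)=t-\eta(t)$. The splitting scheme of [1] is defined by $X^h_0=x$ and, with $\eta=\eta(t)$,
$$Y_t=X^h_\eta+a(X^h_\eta)\delta(t)+b(X^h_\eta)(B_t-B_\eta)+c(X^h_\eta)(Z_t-Z_\eta),\qquad X^h_t=\Phi_{\delta(t)}(Y_t).$$

### 1.2 Previous results

Let $\mathcal S(p,\kappa,\chi)$, for $\chi<\infty$, be the class of equations that satisfy (N), (R), (D) and $|DA(x)|\le C\langle x\rangle^\chi$. The last bound implies (G). This is the class studied in [1].

Kulik and Pavlyukevich [2] showed that $X_t$ has bounded moments of every order $q<p+\kappa-1$, and that this threshold is sharp. For equations in $\mathcal S(p,\kappa,\chi)$, Aryasova, Kulyk and Pavlyukevich [1, Theorems 1.4–1.6] proved the following; (ii) and (iii) do not need (D).

**(i)** For $p\le q<p+\kappa-1$, one has $\sup_{t\le T}\mathbf E|X^h_t-X_t|^q\le C\langle x\rangle^{p+\kappa-1}h^{\gamma'}$ for every $\gamma'<\gamma_0$, where
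$$\gamma_0=\frac{p\,(p+\kappa-1-q)}{(\chi+2)(\kappa-1)+\chi p}\quad\text{if }p\le\chi+2,\qquad \gamma_0=\frac{p+\kappa-1-q}{\kappa+\chi-1}\quad\text{if }p>\chi+2 .$$

**(ii)** For $q<p$, the same error has exponent $\min\{q/2,\,1,\,(p-q)/\chi\}$.

**(iii)** For $q<p$, the error $\mathbf E\sup_{t\le T}|X_t^h-X_t|^q$ has exponent $\min\{q/4,\,1/2,\,(p-q)/\chi\}$.

To my knowledge, (i) is the best rate known for any scheme on this class when $q\ge p$; see also [3]. The results on tamed Euler schemes [4, 5, 6] concern moments of lower order than those of the noise.

### 1.3 New results

Put
$$\theta=\frac{\chi}{\chi+1}\quad(\theta=1\text{ if }\chi=\infty),\qquad \beta=\kappa\theta,\qquad \gamma=\min\Big\{\frac q2,\ \frac p2,\ 1,\ \frac{p+\kappa-1-q}{\beta}\Big\}.$$
Since $\chi\ge\kappa-1$, we have $\kappa-1\le\beta\le\min\{\kappa,\chi\}$. In the usual polynomial case $\chi=\kappa-1$ we have $\beta=\kappa-1$.

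**Theorem 1.** *Assume (N), (R), (D) and (G) with $\chi\in[\kappa-1,\infty]$. For $0<q<p+\kappa-1$ there is $C$ such that for all $x$ and $n$*
$$\sup_{t\le T}\mathbf E|X^h_t-X_t|^q\le C\langle x\rangle^p\,h^\gamma .$$
*For $q=p+\kappa-1$, the left side tends to $0$ as $h\to0$.*

**Theorem 2.** *Assume (N), (R) and (G) with $\chi\in[0,\infty)$. For $0<q<p$,*
$$\mathbf E\sup_{t\le T}|X^h_t-X_t|^q\le C\langle x\rangle^p\,h^{\hat\gamma},\qquad \hat\gamma=\min\Big\{\frac q2,\ 1,\ \frac{p-q}{\chi}\Big\},$$
*where $(p-q)/0=\infty$.*

For the lower bounds take $T=1$ and define
$$\mathrm{err}_n=\inf_\varphi\mathbf E|X_1-\varphi|^q,\qquad \widehat{\mathrm{err}}_n=\inf_{\varphi_1,\dots,\varphi_n}\mathbf E\max_{1\le k\le n}|X_{k/n}-\varphi_k|^q .$$
The infima run over all measurable functions of $Z_{1/n},Z_{2/n},\dots,Z_1$ and the whole path of $B$.

**Theorem 3.** *Let $p>0$, $\kappa>1$ and $\kappa-1\le\chi<\infty$.*

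*(a) For every $q>0$ there is an equation in $\mathcal S(p,\kappa,\chi)$, with $d\le3$ and $x=0$, such that $\limsup_n n^{\gamma}(\log n)^4\,\mathrm{err}_n>0$.*

*(b) For every $q\in(0,p)$ there is such an equation with $\limsup_n n^{\hat\gamma}(\log n)^4\,\widehat{\mathrm{err}}_n>0$.*

So both exponents are optimal on the class of [1], among all such methods. Letting $\chi\to\infty$ shows that $\gamma$ is also optimal for $\chi=\infty$. Since $\gamma<0$ for $q>p+\kappa-1$, the range of $q$ in Theorem 1 cannot be enlarged. Optimality refers to the class: a particular equation may converge faster.

Theorem 1 strictly improves (i) for all values of the parameters, because
$$\gamma_0<\min\{p/2,1\}\qquad\text{and}\qquad\gamma_0<\frac{p+\kappa-1-q}{\chi}\le\frac{p+\kappa-1-q}{\beta}.$$
It also covers drifts such as $A(x)=-\sinh x$, whereas $\gamma_0\to0$ as $\chi\to\infty$. For the test equation $dX=-X^3dt+dZ$ of [1], with Cauchy noise, the exponents compare as follows, each up to an arbitrarily small loss.

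| $q$ | 1 | 3/2 | 2 | 5/2 |
|---|---|---|---|---|
| [1] | 0.20 | 0.15 | 0.10 | 0.05 |
| Theorem 1 | 0.50 | 0.50 | 0.50 | 0.25 |

In the discussion of that example in [1], the order $h^{(p+\kappa-1-q)/(\kappa-1)}$ is noted as the size of a truncation effect in the simulated moments.

### 1.4 Method

The scheme treats a large jump at time $\tau$ as if it had occurred at time $\eta(\tau)$. After the jump it therefore runs ahead of the solution by the time $\delta(\tau)$. We compare $X^h_t$ with the shifted solution $\Phi_{\delta(\tau)}(X_t)$, and estimate the shift only at time $t$, when dissipation has already acted.

The second ingredient is that (R) bounds $A$ and its derivatives by the dissipation of energy. The integral of the dissipation along a trajectory is only quadratic in the starting point.

From [1] we take the conditioning on large jumps, the Itô representation of the scheme, and the bound on $D^2\Phi$.

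We write $\lesssim$ for an inequality up to a constant that is independent of $n$, of the space and time variables, and of the realisation of the noise. For $r>0$ we put $\bar r=\min\{r/2,1\}$. Hypotheses (N), (R) and (G) are in force in Sections 2–4.

## 2. The drift and its flow

Define
$$F(x)=(L+1)x-A(x)+A(0),\qquad W(x)=1+x\cdot F(x),\qquad G=1+|A|+|DA|.$$
The map $F$ is monotone, $F(0)=0$, and $W(x)\ge1+|x|^2$.

**Lemma 4.**

*(a) $|D^2A|\lesssim G$, and $G(y)\le e^{C|y-x|}G(x)$.*

*(b) $G\lesssim W$.*

*(c) $|A(x)|\lesssim\langle x\rangle^{1-\theta}W(x)^\theta$.*

*Proof.* Let $Q_x(v)=v\cdot DF(x)v$ and $\Lambda(x)=L+1+|DA(x)|$. By (R),
$$|v|^2\le Q_x(v)\le\Lambda(x)|v|^2,\qquad \varepsilon_0|v|\,|v^k|\,|D^2A^k(x)|\le Q_x(v).$$
Given a unit vector $w$, let $s=(Q_x(w)/\Lambda(x))^{1/2}$ and $v=w\pm se_k$, with the sign of $w^k$. Then $|v|\ge1$, $|v^k|\ge s$, and $Q_x(v)\le2Q_x(w)+2s^2\Lambda(x)=4Q_x(w)$. Hence
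$$|D^2A(x)|\lesssim\sqrt{Q_x(w)\Lambda(x)}\qquad\text{for every unit vector }w. \tag{2.1}$$
In particular $|D^2A|\lesssim G$. So the locally Lipschitz function $G$ has derivative at most $CG$ almost everywhere along any line. This proves (a).

Take $w=x/|x|$. By (2.1), $\frac d{dr}\sqrt{\Lambda(rw)}\lesssim\sqrt{Q_{rw}(w)}$ for almost every $r$. Also $\int_0^{|x|}Q_{rw}(w)\,dr=w\cdot F(x)$. The Cauchy–Schwarz inequality gives $\sqrt{\Lambda(x)}\lesssim1+\sqrt{x\cdot F(x)}$, so $|DA|\lesssim W$.

Next we use a standard inequality for monotone maps (compare [7]). For $\rho>0$ and $F(x)\ne0$, put $y=\rho F(x)/|F(x)|$ in $(F(x)-F(y))\cdot(x-y)\ge0$. This gives
$$\rho|F(x)|\le W(x)+(|x|+\rho)\sup_{|y|\le\rho}|F(y)|. \tag{2.2}$$
The choice $\rho=1$ gives $|A|\lesssim W$. This proves (b), and also (c) for $\chi=\infty$.

If $\chi<\infty$, define $\rho$ by $\rho^{\chi+1}=W(x)/\langle x\rangle$. By (G), $1\lesssim\rho\lesssim\langle x\rangle$, and the supremum in (2.2) is $\lesssim\rho^{\chi+1}$. Hence $|F(x)|\lesssim W(x)/\rho=\langle x\rangle^{1-\theta}W(x)^\theta$. Since $|A(x)|\lesssim|F(x)|+\langle x\rangle$ and $\langle x\rangle\lesssim W(x)$, (c) follows. ∎

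**Lemma 5.** *For $0\le t\le2T$,*
$$\langle\Phi_tx\rangle\lesssim\langle x\rangle,\qquad |D\Phi_t|+|D^2\Phi_t|\lesssim1,\qquad D\Phi_t(x)A(x)=A(\Phi_tx). \tag{2.3}$$
*Moreover,*
$$\int_0^{2T}W(\Phi_tx)\,dt\lesssim\langle x\rangle^2. \tag{2.4}$$

*Proof.* The one-sided Lipschitz bound gives $|D\Phi_t|\le e^{Lt}$, and hence the first estimate. The identity in (2.3) is the derivative of $\Phi_t\Phi_s=\Phi_s\Phi_t$ at $s=0$.

For unit vectors $v_1,v_2$, the function $w(t)=D^2\Phi_t(x)[v_1,v_2]$ solves
$$\dot w=DA(\Phi_t)w+D^2A(\Phi_t)[D\Phi_tv_1,D\Phi_tv_2],\qquad w(0)=0 .$$
By (R), $w\cdot\dot w\le L|w|^2$ whenever $|w|\ge e^{4LT}/\varepsilon_0$. So $w$ is bounded.

Finally, integrate the identity $\frac12\frac d{dt}|\Phi_t|^2=1-W(\Phi_t)+(L+1)|\Phi_t|^2+A(0)\cdot\Phi_t$ to obtain (2.4). ∎

We measure the effect of one step of the flow by
$$\psi(x)=\sup_{0\le\sigma\le h}|\Phi_\sigma x-x|,\qquad \zeta(x)=1\wedge\int_0^hG(\Phi_sx)\,ds .$$
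By (2.3),
$$\psi(x)\lesssim\langle x\rangle\wedge h|A(x)|. \tag{2.5}$$
Integrate the differential equations for $\Phi$, $D\Phi$ and $D^2\Phi$, and use (2.3) and Lemma 4(a). This gives
$$(1\wedge\psi(x))+|D\Phi_\sigma(x)-\mathrm{Id}|+|D^2\Phi_\sigma(x)|\lesssim\zeta(x),\qquad0\le\sigma\le h. \tag{2.6}$$
We also have
$$\zeta(y)\le e^{C|y-x|}\zeta(x),\qquad \psi(y)\le\psi(x)+Ce^{C|y-x|}\zeta(x). \tag{2.7}$$
The first inequality follows from Lemma 4(a) and the Lipschitz bound for $\Phi_s$. The second follows by integrating $D\Phi_\sigma-\mathrm{Id}$ along the segment from $x$ to $y$.

By Lemma 4(b) and (2.4), for any $u\ge0$,
$$\int_0^T\zeta(\Phi_tx)\,dt+h\sum_{j\ge0:\ u+jh\le T}\zeta(\Phi_{u+jh}x)\lesssim h\langle x\rangle^2. \tag{2.8}$$

For the rest of this section assume (D). For $0<t\le T$ and $R\ge1$ let
$$\varrho=\varrho(t,R)=R\wedge t^{-1/(\kappa-1)},\qquad H_1(t,R)=\varrho\cdot\big(1\wedge h(\varrho/t)^\theta\big),$$
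$$H(t,R)=H_1(t,R)+\big(1\wedge hR^2/t\big),\qquad H(0,R)=R+1.$$
These functions are nonincreasing in $t$ and nondecreasing in $R$. Also $\varrho\gtrsim1$ and $H\lesssim\varrho$.

**Lemma 6.** *For $0<t\le T$, we have $\langle\Phi_tx\rangle\lesssim\varrho(t,\langle x\rangle)$ and $\psi(\Phi_tx)\lesssim H_1(t,\langle x\rangle)$.*

*Proof.* By (D), $\frac d{dt}|\Phi_t|\le-\frac12C_1|\Phi_t|^\kappa$ outside a fixed ball. Together with (2.3), this gives the first bound.

Put $y=\Phi_{t/2}x$. By (2.3), $|A(\Phi_tx)|\lesssim|A(\Phi_sy)|$ for $0\le s\le t/2$. Average over $s$, and use Lemma 4(c), Jensen's inequality and (2.4):
$$|A(\Phi_tx)|\lesssim\langle y\rangle^{1-\theta}\Big(\frac2t\int_0^{t/2}W(\Phi_sy)\,ds\Big)^\theta\lesssim\langle y\rangle^{1+\theta}t^{-\theta}.$$
Now use $\langle y\rangle\lesssim\varrho(t,\langle x\rangle)$ and (2.5). ∎

**Lemma 7.** *Let $0<q<p+\kappa-1$, $m=p\wedge q$ and $\alpha=(q-m)/(\kappa-1)\in[0,1)$. Then $\gamma\le1-\alpha$, and*
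$$\int_0^TH(t,R)^q\,dt\lesssim\int_0^Tt^{-\alpha}H(t,R)^m\,dt\lesssim h^\gamma R^p .$$

*Proof.* The bound $\gamma\le1-\alpha$ follows from $\gamma\le1$ if $q\le p$, and from $\beta\ge\kappa-1$ if $q>p$. The first integral inequality follows from $H\lesssim t^{-1/(\kappa-1)}$.

Since $0<\gamma<m$, for every $y>0$
$$\int_0^Tt^{-\alpha}(1\wedge y/t)^m\,dt\lesssim\int_0^\infty t^{\gamma-1}(1\wedge y/t)^m\,dt=Cy^\gamma. \tag{2.9}$$
With $y=hR^2$ and $2\gamma\le p$, this handles the second term of $H$.

For $H_1$, let $\mu=1-\alpha-\theta\gamma\ge0$. The inequality $q+\beta\gamma\le p+\kappa-1$ is equivalent to
$$m+\theta\gamma\le p+(\kappa-1)\mu .$$
Suppose $\mu>0$. Then $t^{-\alpha}H_1^m\le h^\gamma\varrho^{m+\theta\gamma}t^{\mu-1}\lesssim h^\gamma\varrho^{p+(\kappa-1)\mu}t^{\mu-1}$. Splitting the integral at $t=R^{1-\kappa}$ gives, for any $\mu>0$,
$$\int_0^T\varrho(t,R)^{p+(\kappa-1)\mu}\,t^{\mu-1}\,dt\lesssim R^p. \tag{2.10}$$
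Suppose $\mu=0$. Then $\theta=1$ and $m+\gamma\le p$. Thus $H_1\le R(1\wedge hR/t)$, and (2.9) bounds the integral by $CR^m(hR)^\gamma\le Ch^\gamma R^p$. ∎

## 3. Estimates between large jumps

Let $(\tau_i,z_i)_{i\ge1}$ be the times and sizes of the jumps of $Z$ with $|z_i|>1$, and put $\tau_0=0$. The σ‑field $\mathcal J$ generated by these jumps is independent of $B$ and of the small jumps. So we may condition on $\mathcal J$ and treat $(\tau_i,z_i)$ as deterministic.

Let $(\mathcal F_t)$ be the filtration of $(B,Z)$, and write $\mathbf E_s=\mathbf E[\,\cdot\mid\mathcal F_s\vee\mathcal J]$. Call $[s,t]\subset[0,T]$ *quiet* if its endpoints are $\mathcal J$‑measurable and $(s,t]$ contains no $\tau_i$. Estimates of suprema over quiet intervals extend to $[\tau_i,\tau_{i+1})\cap[0,T]$ by monotone convergence.

A *triple* $\Theta=(\mathsf a,\mathsf b,\mathsf c)$ consists of a vector, a matrix and a vector-valued function on $\{|z|\le1\}$. For a predictable process of triples, write
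$$\|\Theta\|=|\mathsf a|+|\mathsf b|+\sup_{0<|z|\le1}\frac{|\mathsf c(z)|}{|z|},\qquad d\mathcal I_u(\Theta)=\mathsf a_u\,du+\mathsf b_u\,dB_u+\int_{|z|\le1}\mathsf c_u(z)\,\tilde N(dz,du).$$

**Lemma 8.** *Suppose that $dU_u=f_u\,du+d\mathcal I_u(\Theta)$ on a quiet interval $[s,t]$, where $U_u\cdot f_u\le L|U_u|^2$ and $\|\Theta_u\|\lesssim1$.*

*(a) If $U_s=0$, then $\mathbf E_se^{\lambda|U_t|}\le C_\lambda$ for every $\lambda>0$.*

*(b) If $r\ge2$ and $\|\Theta_u\|\lesssim|U_u|+g_u$ for almost every $u$, with $g\ge0$, then*
$$\mathbf E_s\sup_{[s,t]}|U|^r\lesssim|U_s|^r+\mathbf E_s\int_s^tg_u^r\,du .$$

*Proof.* The jumps of $U$ are bounded, so by stopping we may assume that $U$ is bounded.

(a) Let $V(y)=\exp(\lambda\sqrt{1+|y|^2})$. Then $\nabla V(y)$ is a nonnegative multiple of $y$, $|\nabla V|+|D^2V|\lesssim V$, and $V(y+w)\le e^{\lambda|w|}V(y)$. By Itô's formula, the drift of $V(e^{-L(u-s)}U_u)$ is at most a constant times this process. Gronwall's lemma gives (a).

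(b) Let $M$ be the martingale part of $U$. Itô's formula gives
$$|U_u|^r=|U_s|^r+r\int_s^u|U|^{r-2}U\cdot(f+\mathsf a)\,dv+r\int_s^u|U_-|^{r-2}U_-\cdot dM+S_u .$$
The remainder $S$ is nondecreasing, by convexity. Taylor's formula gives
$$\mathbf E_sS_t\lesssim\mathbf E_s\int_s^t\big(|U|^{r-2}\|\Theta\|^2+\|\Theta\|^r\big)\,dv .$$
By the Burkholder–Davis–Gundy inequality, the expected supremum of the stochastic integral is at most
$$C\,\mathbf E_s\Big[\sup_{[s,t]}|U|^{r/2}\Big(\int_s^t|U_-|^{r-2}d[M]\Big)^{1/2}\Big]\le\tfrac12\mathbf E_s\sup_{[s,t]}|U|^r+C\,\mathbf E_s\int_s^t|U|^{r-2}\|\Theta\|^2dv .$$
Young's inequality and Gronwall's lemma finish the proof. ∎

For $\sigma\in[0,h]$ and $y,w\in\mathbb R^d$, define the triple $\Theta(\sigma,y,w)$ by
$$\mathsf b=D\Phi_\sigma(y)b(w),\qquad\mathsf c(z)=\Phi_\sigma(y+c(w)z)-\Phi_\sigma(y),$$
$$\mathsf a=D\Phi_\sigma(y)a(w)+\tfrac12\sum_jD^2\Phi_\sigma(y)[b_j(w),b_j(w)]+\int_{|z|\le1}\big(\mathsf c(z)-D\Phi_\sigma(y)c(w)z\big)\nu(dz),$$
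where $b_j$ are the columns of $b$. The triple $\Theta_0(w)=\Theta(0,y,w)$ does not depend on $y$. By (N), (2.3), (2.6), (2.7) and Taylor's formula,
$$\|\Theta(\sigma,y,w)\|\lesssim1,\qquad\|\Theta(\sigma,y,w)-\Theta_0(w)\|\lesssim\zeta(y),\qquad\|\Theta_0(w)-\Theta_0(w')\|\lesssim1\wedge|w-w'|. \tag{3.1}$$

On a quiet interval, each of the following processes satisfies $dV_u=A(V_u)\,du+d\mathcal I_u(\Theta)$:

* $V=X$, with $\Theta_u=\Theta_0(X_{u-})$;
* $V=\Phi_\sigma(X)$ for a $\mathcal J$‑measurable $\sigma\in[0,h]$, with $\Theta_u=\Theta(\sigma,X_{u-},X_{u-})$;
* $V=X^h$, with $\Theta_u=\Theta(\delta(u),Y_{u-},X^h_{\eta(u)})$.

This is Itô's formula. In the second case we use the identity in (2.3), and in the third we apply the formula in each grid cell.

So Lemma 8 applies to the difference of any two of these processes. It also applies to $U_u=V_u-\Phi_{u-s}(V_s)$. For this $U$, taking $g=1$ and using Jensen's inequality when $r<2$, we get
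$$\mathbf E_se^{\lambda|U_t|}\le C_\lambda,\qquad \mathbf E_s\sup_{[s,t]}|U|^r\lesssim(t-s)^{\bar r}\qquad(r>0). \tag{3.2}$$
If $s=\eta(t)$, then (3.2) also holds for $U_u=Y_u-X^h_s$, $u\in(s,t]$, with $U_s=0$ and $f=0$.

Put
$$R_t=\langle X_t\rangle+\langle X^h_t\rangle,\qquad R^*=\sup_{t\le T}R_t,\qquad\omega(R)=1\wedge hR^2 .$$

**Lemma 9.** *We have $\mathbf E(R^*)^p\lesssim\langle x\rangle^p$. For fixed $x$, the variables $(R^*)^p$ are uniformly integrable over $n$. For $0<m\le p$,*
$$\mathbf E|X_t-\Phi_{\delta(t)}(X_{\eta(t)})|^m+\mathbf E|Y_t-X^h_{\eta(t)}|^m\lesssim h^{\bar m}. \tag{3.3}$$

*Proof.* Let $[s,t]$ be a deterministic interval, not necessarily quiet. Let $U_u=V_u-\Phi_{u-s}(V_s)$ with $V\in\{X,X^h\}$, or let $U_u=Y_u-X^h_s$ if $s=\eta(t)$. At $\tau_i$, the process $U$ jumps by at most $C|z_i|$.

Let $r=2\vee2p$. Applying Lemma 8(b) between consecutive large jumps, we get, for a constant $K\ge1$,
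$$\mathbf E\big[\sup\nolimits_{[s,t]}|U|^r\,\big|\,\mathcal J\big]^{1/r}\lesssim\Pi_{s,t}:=\prod_{s<\tau_i\le t}K|z_i| .$$
Put $\mu_p=\int_{|z|>1}(K|z|)^p\nu(dz)$. Summing over the number of jumps,
$$\mathbf E\big[\Pi_{s,t}^p;\ (s,t]\text{ contains some }\tau_i\big]\le e^{\mu_p(t-s)}-1\lesssim t-s .$$
Together with (3.2) on the complementary event, this proves (3.3).

On $[0,T]$ we obtain $\mathbf E[(R^*)^r\mid\mathcal J]^{1/r}\le\mathcal R:=C\langle x\rangle\Pi_{0,T}$. The variable $\mathcal R$ does not depend on $n$, and $\mathbf E\mathcal R^p\lesssim\langle x\rangle^p$. This gives the moment bound. Uniform integrability follows from
$$\mathbf E[(R^*)^p;R^*>M]\le\mathbf E\min\{\mathcal R^p,\mathcal R^{2p}M^{-p}\}\to0\qquad(M\to\infty).\qquad∎$$

The next proposition compares the scheme with the shifted solution.

**Proposition 10.** *If $[s,t]$ is quiet and $r>0$, then*
$$\mathbf E_s\sup_{u\in[s,t]}|X^h_u-\Phi_{\delta(s)}(X_u)|^r\lesssim|Y_s-X_s|^r+\omega(R_s)^{\bar r}.$$

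*Proof.* By Jensen's inequality we may assume $r\ge2$. Let $\sigma=\delta(s)$ and $U=X^h-\Phi_\sigma(X)$. Since $X^h_s=\Phi_\sigma(Y_s)$, we have $|U_s|\lesssim|Y_s-X_s|$.

By (3.1), for almost every $u$ the triple of $U$ has norm at most a constant times
$$\zeta(Y_u)+\zeta(X_u)+\big(1\wedge|X^h_{\eta(u)}-X_u|\big).$$
Pass from $X^h_{\eta(u)}$ to $X_u$ through the points $Y_u$, $\Phi_{\delta(u)}(Y_u)=X^h_u$ and $\Phi_\sigma(X_u)$. By (2.6), Lemma 8(b) then applies with
$$g_u=\zeta(X_u)+\zeta(Y_u)+\big(1\wedge|Y_u-X^h_{\eta(u)}|\big)\le3 .$$
It remains to show that $\mathbf E_s\int_s^tg_u^r\,du\lesssim hR_s^2$. Note that $\zeta^r\le\zeta$.

By (2.7), (3.2) and (2.8),
$$\mathbf E_s\int_s^t\zeta(X_u)\,du\lesssim\int_s^t\zeta(\Phi_{u-s}X_s)\,du\lesssim\omega(R_s). \tag{3.4}$$
For the other two terms, the times $u\le s+h$ contribute $O(h)$. If $u>s+h$, then $\eta(u)>s$, so $[s,\eta(u)]$ and $[\eta(u),u]$ are quiet. By (3.2) and (2.7),
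$$\mathbf E_s|Y_u-X^h_{\eta(u)}|^r\lesssim h,\qquad\mathbf E_s\zeta(Y_u)\lesssim\mathbf E_s\zeta(X^h_{\eta(u)})\lesssim\zeta(\Phi_{\eta(u)-s}X^h_s).$$
Integrate in $u$ and use the bound on the sum in (2.8). ∎

The shift itself is estimated as follows.

**Proposition 11.** *Assume (D). If $[s,t]$ is quiet, $\sigma\in[0,h]$ is $\mathcal J$‑measurable and $r>0$, then*
$$\mathbf E_s|\Phi_\sigma(X_t)-X_t|^r\lesssim H(t-s,R_s)^r+\omega(R_s)^{\bar r}.$$

*Proof.* For $t=s$ this follows from (2.5). Let $t>s$, and again assume $r\ge2$.

By (3.1), the triple of $U=\Phi_\sigma(X)-X$ has norm $\lesssim\zeta(X_u)$ for almost every $u$. For $v\in[s,t]$, Lemma 8(b) on $[v,t]$ and (3.4) give
$$\mathbf E_s|U_t|^r\lesssim\mathbf E_s\psi(X_v)^r+\omega(R_s).$$
Put $y_v=\Phi_{v-s}X_s$. By (2.7) and (3.2), it follows that
$$(\mathbf E_s|U_t|^r)^{1/r}\lesssim\psi(y_v)+\zeta(y_v)+\omega(R_s)^{1/r}.$$
Average over $v\in[(s+t)/2,t]$. On this interval $\psi(y_v)\lesssim H_1(t-s,R_s)$, by Lemma 6. By (2.8), the average of $\zeta(y_v)$ is $\lesssim1\wedge hR_s^2/(t-s)$. ∎

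## 4. Proofs of the upper bounds

We need two consequences of the compensation formula for $N$.

First, $R_{\tau_i}\le R_{\tau_i-}+C|z_i|$. Put $R^z=R^*+C|z|$. For measurable $\Psi(u,R)\ge0$ that is nondecreasing in $R$,
$$\mathbf E\sum_{0<\tau_i\le t}\Psi(t-\tau_i,R_{\tau_i})\le\mathbf E\int_{|z|>1}\int_0^T\Psi(u,R^z)\,du\,\nu(dz). \tag{4.1}$$
Here we compensate the predictable integrand $\Psi(t-s,R_{s-}+C|z|)$ and then use $R_{s-}\le R^*$. By Lemma 9, $\mathbf E\int_{|z|>1}(R^z)^p\nu(dz)\lesssim\langle x\rangle^p$.

Second, let $\Gamma_s=|Y_s-X^h_{\eta(s)}|+|X^h_{\eta(s)}-X_s|$. At $s=\tau_i$ with $i\ge1$,
$$Y_s-X_s=Y_{s-}-X_{s-}+\big(c(X^h_{\eta(s)})-c(X_{s-})\big)z_i ,$$
so $|Y_{\tau_i}-X_{\tau_i}|\lesssim|z_i|\,\Gamma_{\tau_i-}$. Write
$$\Delta_r(t)=\mathbf E|X^h_t-X_t|^r,\qquad D_m(s)=\mathbf E|\Phi_{\delta(s)}(X_{\eta(s)})-X_{\eta(s)}|^m .$$
For $m\le p$, (3.3) gives $\mathbf E\Gamma_s^m\lesssim\Delta_m(\eta(s))+D_m(s)+h^{\bar m}$. Hence, for $0\le\alpha'<1$,
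$$\mathbf E\sum_{0<\tau_i\le t}\frac{|Y_{\tau_i}-X_{\tau_i}|^m}{(t-\tau_i)^{\alpha'}}\lesssim\int_0^t\frac{\Delta_m(\eta(s))+D_m(s)+h^{\bar m}}{(t-s)^{\alpha'}}\,ds. \tag{4.2}$$

### Proof of Theorem 1

Let $q<p+\kappa-1$. Take $m$ and $\alpha$ as in Lemma 7, and put $\mathcal E=\langle x\rangle^ph^\gamma$. Let $r\in\{m,q\}$ and $\alpha_r=(r-m)/(\kappa-1)\in\{0,\alpha\}$. Since $\gamma\le\bar m\le\bar r$ and $2\gamma\le p$,
$$h^{\bar m}\lesssim\mathcal E,\qquad\mathbf E\,\omega(R^*)^{\bar r}\le h^\gamma\,\mathbf E(R^*)^p\lesssim\mathcal E. \tag{4.3}$$
Fix $t\in(0,T]$ and let $\ell=\max\{\tau_i:\ i\ge0,\ \tau_i\le t\}$. The interval $[\ell,t]$ is quiet, and $\ell<t$ almost surely.

*Step 1: the shift.* Let $\sigma\in[0,h]$ be $\mathcal J$‑measurable. Proposition 11 on $[\ell,t]$, together with (4.1), Lemma 7 and (4.3), gives
$$\mathbf E\big[|\Phi_\sigma(X_t)-X_t|^r;\ \ell>0\big]\lesssim\mathcal E. \tag{4.4}$$
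On $\{\ell=0\}$, Proposition 11 bounds the corresponding expectation by $C(H(t,R_0)^r+\mathcal E)$, where $R_0=2\langle x\rangle$. This bound also holds for $t=0$. Therefore
$$D_m(s)\lesssim\mathcal E+f(s),\qquad f(s):=H(\eta(s),R_0)^m .$$
The function $f$ is nonincreasing. Pairing $s$ with $t-s$ shows that $\int_0^t(t-s)^{-\alpha}f(s)\,ds\le\int_0^ts^{-\alpha}f(s)\,ds$. Also $\eta(s)\ge s/2$ for $s>h$. So by Lemma 7,
$$\int_0^t\frac{D_m(s)}{(t-s)^{\alpha_r}}\,ds\lesssim\mathcal E+R_0^m\,h^{1-\alpha}+\int_0^Ts^{-\alpha}H(s/2,R_0)^m\,ds\lesssim\mathcal E. \tag{4.5}$$

*Step 2: the shifted error.* Let $U=X^h_t-\Phi_{\delta(\ell)}(X_t)$. By Lemma 6 and (3.2), for every $k>0$,
$$\mathbf E_\ell R_t^k\lesssim\varrho(t-\ell,R_\ell)^k. \tag{4.6}$$
In particular $\mathbf E_\ell|U|^r\lesssim(t-\ell)^{-r/(\kappa-1)}$. Combine this with Proposition 10, using $(y_1\wedge y_2)^r\le y_1^my_2^{r-m}$:
$$\mathbf E_\ell|U|^r\lesssim|Y_\ell-X_\ell|^m(t-\ell)^{-\alpha_r}+\omega(R^*)^{\bar r}. \tag{4.7}$$

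*Step 3: conclusion.* We have $X^h_t-X_t=U+(\Phi_{\delta(\ell)}(X_t)-X_t)$. On $\{\ell=0\}$, both $\delta(\ell)$ and $Y_\ell-X_\ell$ vanish. So (4.2)–(4.5) and (4.7) give
$$\Delta_r(t)\lesssim\mathcal E+\int_0^t(t-s)^{-\alpha_r}\Delta_m(\eta(s))\,ds .$$
Take first $r=m$, so that $\alpha_r=0$. The function $\Delta_m$ is bounded, by Lemma 9. Gronwall's lemma, applied to $\sup_{u\le t}\Delta_m(u)$, gives $\Delta_m\lesssim\mathcal E$ on $[0,T]$. Now take $r=q$. Since $\alpha<1$, we get $\Delta_q\lesssim\mathcal E$.

*Step 4: the critical order $q_*=p+\kappa-1$.* We already know that $X^h_t-X_t\to0$ in probability, uniformly in $t$. So it suffices to show that $R_t^{q_*}$ is uniformly integrable over $t$ and $n$.

Let $M'>R_0$. Use (4.6) with $k=q_*$ on $\{R_\ell>M'\}$, and with $k=2q_*$ on the complement:
$$\mathbf E[R_t^{q_*};R_t>M]\lesssim\mathbf E\big[\varrho(t-\ell,R_\ell)^{q_*};R_\ell>M'\big]+(M')^{2q_*}M^{-q_*}.$$
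The event $\{R_\ell>M'\}$ implies $\ell>0$. By (4.1), and (2.10) with $\mu=1$, the first term on the right is at most
$$C\int_{|z|>1}\mathbf E\big[(R^z)^p;R^z>M'\big]\,\nu(dz).$$
By Lemma 9 and (N), this tends to $0$ as $M'\to\infty$, uniformly in $n$. Let $M\to\infty$ and then $M'\to\infty$. ∎

### Proof of Theorem 2

Now put $\mathcal E=\langle x\rangle^ph^{\hat\gamma}$. By (2.5), (G) and the definition of $\hat\gamma$,
$$\psi(y)^q\lesssim\langle y\rangle^q\big(1\wedge h\langle y\rangle^\chi\big)^q\le h^{\hat\gamma}\langle y\rangle^p,\qquad\omega(R)^{\bar q}\le h^{\hat\gamma}R^p .$$
By Lemma 9, $D_q(s)\le\mathbf E\sup_{u\le T}\psi(X_u)^q\lesssim\mathcal E$.

Let $\hat\Delta(t)=\mathbf E\sup_{u\le t}|X^h_u-X_u|^q$, which is finite. For $u\in[\tau_i,\tau_{i+1})$,
$$|X^h_u-X_u|\le|X^h_u-\Phi_{\delta(\tau_i)}(X_u)|+\psi(X_u).$$
Apply Proposition 10 on each such interval, sum over $i\ge0$, and use (4.1) and (4.2):
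$$\hat\Delta(t)\lesssim\mathcal E+\mathbf E\sum_{0\le\tau_i\le t}\big(|Y_{\tau_i}-X_{\tau_i}|^q+h^{\hat\gamma}R_{\tau_i}^p\big)\lesssim\mathcal E+\int_0^t\hat\Delta(s)\,ds .$$
Gronwall's lemma completes the proof. ∎

## 5. Proof of the lower bounds

We couple two noises that give the same observations. This is a standard device for lower error bounds; see [8], and see [9] for other lower bounds for equations with jumps.

In all the examples, $T=1$, $x=0$, $a=0$, and $Z$ is a compound Poisson process whose jumps have size greater than $1$. Obtain $Z'$ from $Z$ by moving each jump by $\pm h/2$, into the other half of its grid cell. Then $(B,Z')$ has the same law as $(B,Z)$, and $Z'=Z$ on the grid.

Let $X'$ be the solution driven by $(B,Z')$. Any admissible $\varphi$ takes the same value for both noises, so
$$\mathbf E|X_1-X'_1|^q\le2^{q+1}\mathrm{err}_n,\qquad\mathbf E\max_k|X_{k/n}-X'_{k/n}|^q\le2^{q+1}\widehat{\mathrm{err}}_n. \tag{5.1}$$

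We will also use the following fact. The probability that $Z$ has exactly one jump in $[0,1]$, of size $z$ and at a time in the set $S$, equals $e^{-\nu(\mathbb R^d)}\nu(\{z\})|S|$.

Fix a smooth, odd, nondecreasing function $g$ with $g=0$ on $[-5,5]$ and $g(y)=y^\kappa$ for $y\ge6$.

### 5.1 The exponent 1

Let $d=1$, $A=-g$, $b=0$ and $c(y)=(1-|y|)_+$. Let $\nu$ consist of unit atoms at $2$ and $3$. This equation lies in $\mathcal S(p,\kappa,\kappa-1)\subset\mathcal S(p,\kappa,\chi)$.

If $Z$ jumps at all, then $X_1$ is the size of its first jump. With probability $e^{-2}h/4$ there are exactly two jumps: one of size $2$ in the first half of some cell, and one of size $3$ in the second half of the same cell. On this event $|X_1-X_1'|=1$. Hence $\mathrm{err}_n\gtrsim h$.

### 5.2 The exponents q/2 and p/2

**The drift.** Let $d=3$. Choose a smooth nondecreasing $f$ with $f=0$ on $[0,5]$ and $f(r)=r^{(\kappa-3)_+}$ for $r\ge6$. Put
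$$A(y)=-\big(g(y^1),g(y^2),g(y^3)\big)-f(|y|)\,y .$$
Condition (D) and the bound $|DA(y)|\lesssim\langle y\rangle^{\kappa-1}$ are clear. Writing $f=f(|y|)$, we have
$$v\cdot DA(y)v\le-\sum_kg'(y^k)(v^k)^2-f|v|^2,$$
$$|D^2A^k(y)|\lesssim|g''(y^k)|+1+f,\qquad g''(y^k)^2\lesssim(1+g'(y^k))(1+f).$$
It follows that $|v||v^k||D^2A^k(y)|\lesssim(1+g'(y^k))(v^k)^2+(1+f)|v|^2$. This gives (R).

**The noise.** For $k\ge1$ let $I_k=[\frac1{k+1},\frac1k]$, and put
$$\mathcal K=\bigcup_k\big(I_k\cap2^{-k}\mathbb Z\big),\qquad\phi(w)=1\wedge\operatorname{dist}(w,\mathcal K).$$
Take $b=\operatorname{diag}(1,0,0)$ and $c(y)z=z^1\,(0,1,\phi(y^1))^{\mathsf T}$. Let $\nu$ consist of atoms of mass $k^{-2}2^{-kp}$ at the points $2^ke_1$, $k\ge1$. Then (N) holds.

**The effect of one jump.** Suppose that $\sup_{[0,1]}|B^1|\le2$, and that $Z$ has a single jump $\xi e_1$ at time $\tau$, with $\xi\phi(B^1_\tau)\le1$. Before $\tau$ we have $X=(B^1,0,0)$.

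The drift of $X^1$ points towards $0$. Comparing $X^1$ with $B^1$ from the last zero of $X^1$ onwards gives $|X^1|\le4$ on $[0,1]$. For $t>\tau$,
$$0\le X^2_t\lesssim(t-\tau)^{-1/(\kappa-1)},\qquad0\le X^3_t\le1,\qquad\dot X^3_t=-f(|X_t|)X^3_t .$$
Since $(\kappa-3)_+<\kappa-1$, the integral $\int_\tau^1f(|X_t|)\,dt$ is bounded by a constant. So there is a fixed $c_0\in(0,1)$ such that
$$c_0\,\xi\phi(B^1_\tau)\le X^3_1\le\xi\phi(B^1_\tau). \tag{5.2}$$

**A Brownian event.** Let $n=4^k$ with $k$ large. Let $\tau\in[\frac14,\frac12]$ lie in the first half of its cell, and put $\tau'=\tau+h/2$. We claim that the event
$$\mathcal A=\Big\{\sup_{[0,1]}|B^1|\le2,\quad\tfrac14\le2^k\phi(B^1_\tau)\le\tfrac12,\quad2^k\phi(B^1_{\tau'})\le\tfrac{c_0}8\Big\}$$
has probability $\gtrsim k^{-2}$.

Consider the dyadic intervals of length $2^{-k}$ contained in $I_k$. Their middle halves have total length $\gtrsim k^{-2}$, and $2^k\phi\in[\frac14,\frac12]$ on these halves. The density of Brownian motion killed at $\pm2$ is bounded below on $[0,1]$ at times in $[\frac14,\frac12]$. So with probability $\gtrsim k^{-2}$, the path survives until $\tau$ and lies in such a middle half at that time.

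Given this, Brownian scaling shows that the following has probability $\gtrsim1$: the path moves by at most $2^{1-k}$ during $[\tau,\tau']$, and ends within $c_02^{-k}/8$ of an endpoint of the dyadic interval. That endpoint belongs to $\mathcal K$. The path then stays in $[-2,2]$ until time $1$ with probability $\gtrsim1$. This proves the claim.

**Conclusion.** On $\mathcal A$, if $Z$ has a single jump $\xi e_1$ at time $\tau$ with $\xi\le2^k$, then (5.2) for $X$ and for $X'$ gives
$$|X_1-X_1'|\ge c_0\,\xi\,2^{-k}/8 .$$
The choices $\xi=2$ and $\xi=2^k$ give, respectively,
$$\mathrm{err}_n\gtrsim k^{-2}h^{q/2}\qquad\text{and}\qquad\mathrm{err}_n\gtrsim k^{-4}h^{p/2}.$$

### 5.3 The exponents (p+κ−1−q)/β and (p−q)/χ

We construct a planar drift with the following behaviour on a sequence of annuli of radius $R$. It rotates at angular speed of order $R^\beta$, while its radial speed is only of order $R^\kappa$.

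**A building block.** Let $d=2$, $r=|y|$ and $y^\perp=(-y^2,y^1)$. Fix an odd integer $M\ge\chi+2$. Choose smooth functions $u,w$ on $[0,\infty)$ such that:

* $u'>0$ on $(0,\infty)$, $u(r)=r^M$ on $[0,1]$, and $u(r)=2-1/r$ on $[2,\infty)$;
* $w=0$ on $[0,1]$ and $w=1$ on $[2,\infty)$.

For $w_0>0$, define the smooth field
$$P(y)=-u(r)\,y/r+w_0\,w(r)\,y^\perp .$$
In the polar frame, the symmetric part of $DP$ has diagonal entries $-u'$ and $-u/r$. Its off-diagonal entry is $w_0rw'/2$, which vanishes outside $[1,2]$. Fix $w_0$ small, and put $\lambda(r)=r^{M-1}\wedge r^{-2}$. Then
$$-v\cdot DP\,v\gtrsim\lambda(r)|v|^2,\qquad|D^2P|\lesssim\frac{\lambda(r)}{r\wedge1},\qquad|DP|\lesssim r^{M-1}\wedge1. \tag{5.3}$$

**The drift.** Define $\rho_1=2$, $R_j=\rho_j^{(\chi+1)/\kappa}\ge\rho_j$ and $\rho_{j+1}=(4R_j)^M$. Put
$$A(y)=-(1+r^2)^{(\kappa-1)/2}\,y+\sum_{j\ge1}A_j(y),\qquad A_j(y)=\rho_j^{\chi+1}P(y/\rho_j).$$
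For $r\le\rho_j$ we have $A_j(y)=-\rho_j^{\chi+1-M}r^{M-1}y$. So the series converges in $C^2$ on compact sets, and $A(0)=0$.

Condition (D) holds because $y\cdot A_j(y)\le0$. The sequence $\rho_j$ grows at least geometrically and $0<\chi<M-1$, so (5.3) gives
$$\sum_j|DA_j(y)|\lesssim\sum_j\rho_j^\chi\big((r/\rho_j)^{M-1}\wedge1\big)\lesssim\langle y\rangle^\chi .$$
Hence $|DA(y)|\lesssim\langle y\rangle^\chi$.

For $r\ge1$, (5.3) also gives
$$-v\cdot DA_j\,v\gtrsim\rho_j^\chi\lambda(r/\rho_j)|v|^2,\qquad|D^2A_j|\lesssim\frac{\rho_j^\chi\lambda(r/\rho_j)}{r\wedge\rho_j}\le\rho_j^\chi\lambda(r/\rho_j).$$
So on $\{r\ge1\}$, all the $A_j$ satisfy the inequality in (R) with $L=0$ and a common $\varepsilon_0$. The same is true of the first term of $A$, and hence of the sum. On $\{r\le1\}$ the inequality holds with some $L$, by compactness. This proves (R).

Take $b=0$ and $c=\mathrm{Id}$. Let $\nu$ consist of atoms of mass $j^{-2}R_j^{-p}$ at the points $y_j=4R_je_1$. The resulting equation lies in $\mathcal S(p,\kappa,\chi)$.

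**The flow on the annulus $2R_j\le r\le4R_j$.** A term $A_i$ with $i\le j$ contributes angular speed $w_0\rho_i^\chi$ and inward radial speed at most $2\rho_i^{\chi+1}$. A term with $i>j$ contributes no rotation and inward radial speed at most $\rho_{j+1}/\rho_i$.

So the total radial speed is $\lesssim R_j^\kappa$, and the angular speed is the constant
$$\Omega_j=w_0\sum_{i\le j}\rho_i^\chi\asymp\rho_j^\chi=R_j^\beta .$$
In particular, the trajectory from $y_j$ stays in the annulus up to time $s_j=c_1R_j^{1-\kappa}$, for a fixed $c_1\in(0,1]$.

Let $n=n_j=\lceil KR_j^\beta\rceil$. Since $\beta\ge\kappa-1$, we can fix $K$ so large that $h\le s_j$ and $\Omega_jh\le1$ for all $j$. Also $\Omega_jh\gtrsim1$. Two points of the trajectory at time distance $h/2$ have polar angles that differ by $\Omega_jh/2$. Hence
$$|\Phi_sy_j-\Phi_{s'}y_j|\gtrsim R_j\qquad\text{whenever }s,s'\in[0,s_j]\text{ and }|s-s'|=h/2. \tag{5.4}$$

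**The error at time 1.** Suppose that $Z$ has a single jump, of size $y_j$, in one of the last $\lfloor s_j/h\rfloor$ cells. This event has probability $\gtrsim j^{-2}R_j^{-p}s_j$. On it, $|X_1-X_1'|\gtrsim R_j$ by (5.4). By (5.1),
$$\mathrm{err}_{n_j}\gtrsim j^{-2}R_j^{\,q-p-\kappa+1}\asymp j^{-2}\,h^{(p+\kappa-1-q)/\beta}.$$
Since $j\lesssim\log n_j$, this bound and those of Sections 5.1 and 5.2 prove Theorem 3(a).

**The maximal error.** Use the same construction with $\kappa$ replaced by $\chi+1$, so that $\beta=\chi$. The equation lies in $\mathcal S(p,\chi+1,\chi)\subset\mathcal S(p,\kappa,\chi)$.

Suppose that $Z$ has a single jump, of size $y_j$, in any cell. Then (5.4) applies at the right endpoint of that cell. By (5.1),
$$\widehat{\mathrm{err}}_{n_j}\gtrsim j^{-2}R_j^{\,q-p}\asymp j^{-2}\,h^{(p-q)/\chi}.$$
The exponents $1$ and $q/2$ are covered by Sections 5.1 and 5.2, because $\widehat{\mathrm{err}}_n\ge\mathrm{err}_n$. This proves Theorem 3(b). ∎
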